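\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The largest demigenus of signed complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Map Color Theorem gives the simplest surfaces on which every graph of order $n$ can be embedded. For signed graphs, Zaslavsky showed in 1997 that the all-negative complete graph has demigenus $\lceil n(n-5)/4\rceil+2$ when $n\ge6$. He conjectured that no other signature of $K_n$ has larger demigenus.

We prove this conjecture for all sufficiently large $n$, and we find all extremal signatures. For such $n$ we also show that every unbalanced signed $K_n$ has a $2$-cell embedding of each Euler genus from this value up to its maximum. For signed complete bipartite graphs $K_{m,n}$, we determine the largest demigenus up to an error $O(\min\{m,n\})$. The proofs glue small quadrangulations along temporary edges, and use positive triangles to correct edges of the wrong sign.
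\end{abstract}

\section{Introduction}

A basic question about a family of graphs is how complicated a surface must be in order to carry all of its members. We write $\mathbb S_g$ for the sphere with $g$ handles and $\mathbb N_g$ for the sphere with $g$ crosscaps. Their \emph{Euler genera} are $2g$ and $g$, respectively. All embeddings below are $2$-cell embeddings, and our terminology follows Mohar and Thomassen \cite{MT}.

For the simple graphs of order $n$, the question concerns the single graph $K_n$, and it is answered by the Map Color Theorem of Ringel and Youngs \cite{Ringel}. For bipartite graphs it concerns $K_{m,n}$, and Ringel answered it in 1965.

A \emph{signed graph} $\Sigma=(G,\sigma)$ consists of a graph $G$ and a signature $\sigma:E(G)\to\{+1,-1\}$. The sign of a walk is the product of the signs of its edges, and $\Sigma$ is \emph{balanced} if all its cycles are positive. \emph{Switching} a vertex negates the edges incident with it, and does not affect the sign of any cycle. Following Zaslavsky \cite{Z92}, an \emph{embedding} of $\Sigma$ is an embedding of $G$ whose orientation-preserving cycles are exactly the positive ones. For connected $\Sigma$, the Euler genera of the embeddings form the \emph{spectrum} $\mathcal S(\Sigma)$. Its least element is the \emph{demigenus} $d(\Sigma)$.

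For signed graphs our question no longer reduces to one graph, since $K_n$ has $2^{\binom{n-1}2}$ signatures up to switching. The all-negative complete graph $-K_n$ is a natural candidate for the worst case, because it can have no triangular face. Zaslavsky \cite{Z97} proved that, for $n\ge6$, its demigenus is
\[
D_n=\left\lceil\frac{n(n-5)}4\right\rceil+2 .
\]
He conjectured that the minimal surface of $-K_n$ suffices for every signed $K_n$. In terms of the demigenus, the conjecture reads as follows.

\begin{conjecture}[\cite{Z97,Z98}]\label{conj}
Every signed complete graph $\Sigma$ of order $n$ satisfies $d(\Sigma)\le d(-K_n)$.
\end{conjecture}

The difficulty is that the signature is arbitrary. The known constructions of quadrangular embeddings of $K_n$ (see \cite{Liu}) exploit the symmetry of the graph, and a signature usually destroys this symmetry. We know of no earlier proof of Conjecture~\ref{conj} for infinitely many $n$.

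Let $\ell(\Sigma)$ be the least number of positive edges in a signed graph obtained from $\Sigma$ by switching. Our main result proves the conjecture for large $n$ and describes the cases of equality.

\begin{theorem}\label{main}
There is an integer $n_0$ such that every connected signed simple graph $\Sigma$ of order $n\ge n_0$ satisfies $d(\Sigma)\le D_n$. If $\Sigma$ is complete, then equality holds if and only if either $\ell(\Sigma)=0$, or $\ell(\Sigma)=1$ and $n\equiv0,1\pmod4$.
\end{theorem}

The value of $n_0$ given by our proof is very large, and the conjecture remains open for smaller orders. We deduce Theorem~\ref{main} from the next statement, which gives the exact demigenus when $\ell(\Sigma)$ is bounded.

\begin{theorem}\label{stable}
For every integer $t\ge0$ there is an integer $n_0(t)$ with the following property. If $\Sigma$ is a signed complete graph of order $n\ge n_0(t)$ and $\ell=\ell(\Sigma)$, then
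\[
\left\lceil\frac{n(n-5)-2\ell}4\right\rceil+2\;\le\; d(\Sigma)\;\le\;
\left\lceil\frac{n(n-5)-2\min\{\ell,t\}}4\right\rceil+2 .
\]
\end{theorem}

\v{S}ir\'a\v{n} \cite{Siran} showed that the spectrum of a signed graph can have gaps, so $d(\Sigma)\le D_n$ does not by itself give a $2$-cell embedding on $\mathbb N_{D_n}$. Using an interpolation theorem of Chen and Yang \cite{CY}, we show that no gap occurs from $D_n$ onward.

\begin{theorem}\label{spectrum}
If $n$ is sufficiently large and $\Sigma$ is an unbalanced signed $K_n$, then $\Sigma$ has an embedding on $\mathbb N_{D_n}$. Moreover, $\mathcal S(\Sigma)$ contains every integer between $D_n$ and $\max\mathcal S(\Sigma)$.
\end{theorem}

Finding the largest demigenus over all signatures of $K_{m,n}$ is an open problem in Archdeacon's list \cite{Arch}. It was solved for $m=3$ by Lv \cite{Lv} and for $m=4$ by Lv and Yuan \cite{LY}. Zaslavsky \cite{Z01} treated the version with parallel edges. We do not solve this problem exactly, but we determine the answer up to an error that depends only on the smaller part.

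\begin{theorem}\label{bip}
There is an absolute constant $C$ such that, for $2\le m\le n$, every signed $K_{m,n}$ has demigenus between $\frac12(m-2)(n-2)$ and $\frac12(m-2)(n-2)+Cm$.
\end{theorem}

Section~\ref{sec2} develops the gluing operation on which the constructions rest. Theorems~\ref{stable} and~\ref{main} are proved in Section~\ref{sec3}, Theorem~\ref{spectrum} in Section~\ref{sec4}, and Theorem~\ref{bip} in Section~\ref{sec5}. Section~\ref{sec6} lists some remaining questions.

\section{Preliminaries}\label{sec2}

We first recall how edges affect the number of faces. We then introduce a quantity, the surplus, that compares an embedding with a quadrangulation. Finally, we give four small graphs that can be added without lowering the surplus. In this section signed graphs may be disconnected and may have parallel edges, but they have no loops.

\subsection{Face numbers}

An embedding of a signed graph is specified by a rotation at each vertex, the negative edges being twisted when faces are traced. An isolated vertex counts as one face. Every facial walk is positive, and the embeddings of a balanced signed graph are the orientable embeddings of its underlying graph.

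Let $f(\Sigma)$ be the largest number of faces in an embedding of $\Sigma$. It is invariant under switching and additive over components. For connected $\Sigma$, Euler's formula gives
\begin{equation}\label{euler}
d(\Sigma)=2-|V(\Sigma)|+|E(\Sigma)|-f(\Sigma).
\end{equation}
The following fact is standard; see \cite{MT,Z92}.

\begin{lemma}\label{insert}
Insert a new signed edge $e$ between two corners of an embedding.
\begin{enumerate}
\item If the corners belong to different faces, these two faces merge.
\item If the corners belong to one face, and the facial walk between them has the same sign as $e$, this face splits into two.
\item In the remaining case, the number of faces is unchanged.
\end{enumerate}
In particular, adding or deleting an edge changes $f$ by at most one.
\end{lemma}

\begin{lemma}\label{glue}
Let $e_1=x_1y_1$ and $e_2=x_2y_2$ be vertex-disjoint edges of the same sign, and suppose that $x_1x_2$ and $y_1y_2$ are not edges. Identify $x_1$ with $x_2$ and $y_1$ with $y_2$, and keep only one of $e_1,e_2$. Then $f$ decreases by at most one.
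\end{lemma}

\begin{proof}
By switching both $x_1$ and $x_2$ if necessary, we may assume that the two edges are positive. Take an embedding with the most faces. Write the rotations at $x_i$ and $y_i$ as $(e_i,A_i)$ and $(e_i,B_i)$, where $A_i$ and $B_i$ are possibly empty sequences. Give the identified vertices the rotations
\[
(e_1,A_1,e_2,A_2)\qquad\text{and}\qquad(e_2,B_1,e_1,B_2).
\]
Before the identification, the two sides of $e_i$ lead from the end of $A_i$ to the start of $B_i$, and from the end of $B_i$ to the start of $A_i$. After it, the four sides of $e_1$ and $e_2$ make the same four connections. Hence the number of faces is unchanged. Deleting one of the two edges loses at most one face.
\end{proof}

\subsection{Chords and surplus}

\begin{definition}
Fix a vertex set $V$, and let $H$ and $Q$ be disjoint finite sets of signed edges on $V$. We call the members of $Q$ \emph{chords}, and reserve the word \emph{edge} for the members of $H$. The \emph{surplus} of the pair is
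\[
s(H,Q)=f(V,H\cup Q)-|Q|-\tfrac12|H| .
\]
\end{definition}

Chords are temporary, and are deleted at the end of a construction. The surplus is additive over disjoint vertex sets. Lemma~\ref{insert} gives four rules.
\begin{enumerate}
\item[(R1)] Deleting a chord does not decrease $s$. Deleting an edge decreases $s$ by at most $\frac12$.
\item[(R2)] Adding a chord decreases $s$ by at most $2$. Adding an edge decreases $s$ by at most $\frac32$.
\item[(R3)] Adding a chord with the same ends and sign as an existing edge or chord does not decrease $s$.
\item[(R4)] Adding an edge parallel to a chord increases $s$ by at least $\frac12$ if their signs agree, and decreases $s$ by at most $\frac12$ otherwise.
\end{enumerate}
For (R3) and (R4), the new member is inserted alongside the old one. By (R1), every signed graph $\Sigma$ and every $Q$ satisfy
\begin{equation}\label{final}
f(\Sigma)\ge\tfrac12|E(\Sigma)|+s(E(\Sigma),Q).
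\end{equation}

\begin{example}
Let $V=\{x,x',y,y'\}$, and let $Q$ consist of two positive chords $xx'$ and $yy'$. Each of the two components has one face, so $s(\varnothing,Q)=0$. Let $H$ be the $4$-cycle $xyx'y'$ with all edges positive. Then $H\cup Q$ is a planar $K_4$, and $s(H,Q)=4-2-2=0$.
\end{example}

\subsection{Quadrangular pieces}

This example is a form of the tube used by White \cite{White} and Craft \cite{Craft} to quadrangulate composition graphs, and of Hartsfield's method of adding handles along diagonals (see \cite{Liu}). We need a signed version that works for any quadrangulation.

Let $\Theta$ be an embedded signed graph all of whose faces are $4$-cycles. A \emph{diagonal} of a face joins two opposite vertices, and has the sign that makes the two resulting triangles positive.

\begin{lemma}\label{attach}
Choose at most one diagonal in each face of $\Theta$. Suppose that the chosen diagonals are partitioned into a perfect matching $M$ of $V(\Theta)$ and a set $N$. Let $\varphi:V(\Theta)\to V$ be a map that does not identify the ends of any edge or chosen diagonal. Let $G$ be the set of new edges formed by the signed images of the edges of $\Theta$. If $Q$ contains the signed image of every member of $M$, then
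\[
s(H\cup G,\,Q\cup\varphi(N))\ge s(H,Q).
\]
\end{lemma}

\begin{proof}
The embedding of $\Theta$ has $|G|/2$ faces, so that of $\Theta\cup M\cup N$ has $|G|/2+|M|+|N|$ faces. Take its disjoint union with $(V,H\cup Q)$. Apply Lemma~\ref{glue} successively to each member of $M$ and its image in $Q$. As $M$ is a perfect matching, every vertex of $\Theta$ is identified with its image exactly once. The result is $(V,H\cup G\cup Q\cup\varphi(N))$, and at most $|M|$ faces are lost. Thus $f$ has increased by at least $|G|/2+|N|$.
\end{proof}

In the situation of Lemma~\ref{attach}, we call $G$ a \emph{piece} that \emph{uses} the chords $\varphi(M)$ and \emph{creates} the chords $\varphi(N)$. A chord that has been used remains available. If $G$ is connected and balanced, we write $[uv]$ for the chord $uv$ whose sign is that of the $u$--$v$ paths in $G$.

\begin{lemma}\label{pieces}
Each of the following signed graphs is a piece.
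\begin{enumerate}
\item[(a)] A balanced $K_{2,2r}$ with parts $\{z,z'\}$ and $\{v_1,\ldots,v_{2r}\}$. It uses $[zz']$ and $[v_{2i-1}v_{2i}]$ for $1\le i\le r$, and creates $[v_{2i}v_{2i+1}]$ for $1\le i<r$.
\item[(b)] A balanced $K_{3,4}$ with parts $\{x,y,z\}$ and $\{a_1,a_2,a_3,a_4\}$. It uses $[xz]$, $[yz]$, $[a_1a_2]$, $[a_3a_4]$, and creates $[xy]$.
\item[(c)] A balanced graph consisting of the $K_{3,4}$ in (b) and a $4$-cycle $a_3va_4v'$ with two further vertices $v,v'$. It uses $[vv']$ and the four chords used in (b), and creates $[xv]$.
\item[(d)] An all-negative graph consisting of a $K_4$ on $\{x,y,a,b\}$ and a $4$-cycle $xvyv'$ with two further vertices $v,v'$. It uses positive chords $xy$, $av$, $bv'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the spherical embedding with faces $zv_iz'v_{i+1}$, with indices modulo $2r$. Draw $zz'$ in the face $zv_{2r}z'v_1$, and $v_iv_{i+1}$ in each other face.

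For (b), split $z$ into a vertex $z_1$ adjacent to $a_1,a_2$ and a vertex $z_2$ adjacent to $a_3,a_4$. The resulting graph $\Theta$ is balanced, and it has a spherical embedding with the following faces and diagonals:
\[
\begin{array}{c|cccccc}
\text{face}&xa_1z_1a_2&ya_1z_1a_2&ya_3z_2a_4&xa_3z_2a_4&xa_2ya_3&xa_4ya_1\\\hline
\text{diagonal}&xz_1&a_1a_2&yz_2&a_3a_4&xy&\text{none}
\end{array}
\]
The first four diagonals form a perfect matching. Map both $z_1$ and $z_2$ to $z$.

For (c), subdivide the face $xa_3z_2a_4$ of this embedding into $xa_3va_4$, $va_3v'a_4$ and $v'a_3z_2a_4$. Give these faces the diagonals $xv$, $vv'$ and $a_3a_4$, respectively.

For (d), start from the embedding of $-K_4$ on the projective plane whose faces are its three $4$-cycles. Subdivide the face $xayb$ into $xayv$, $xvyv'$ and $xv'yb$, with diagonals $av$, $xy$ and $bv'$, respectively.
\end{proof}

We also need a decomposition theorem of Barber, K\"uhn, Lo and Osthus, which improves an earlier result of Bryant and Cavenagh \cite{BC}.

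\begin{lemma}[\cite{BKLO}]\label{C4}
Let $\eta>0$, and let $k$ be sufficiently large in terms of $\eta$. Let $G$ be a simple graph of order $k$ and minimum degree at least $(2/3+\eta)k$. If all degrees are even and $4$ divides $|E(G)|$, then $E(G)$ can be partitioned into $4$-cycles.
\end{lemma}

\section{The proof of Theorem \ref{stable}}\label{sec3}

We use Ramsey's theorem to divide the vertices into parts of bounded size, in each of which almost all edges have the same sign. The edges inside the parts provide chords of both signs on many small vertex sets. These chords allow us to add most of the other edges as positive $4$-cycles. The negative $4$-cycles left over are then treated with the help of positive triangles.

Throughout this section, $c\ge10^4$ is a fixed multiple of $4$ such that Lemma~\ref{C4} holds with $\eta=1/10$ for all $k\ge c$. We put $h=c(c^2+1)$.

\begin{lemma}\label{cell}
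Let $G$ be an all-negative simple graph on a set $C\subseteq V$, with $|C|\ge c$ and minimum degree at least $0.99|C|$. Suppose that $Q$ contains a positive chord on every $2$-subset of $C$. Then adding the edges of $G$ decreases the surplus by at most $\frac12$. It does not decrease the surplus if $|E(G)|$ is even.
\end{lemma}

\begin{proof}
We move edges from $G$ to $H$ in stages. If $|E(G)|$ is odd, move one edge, at a cost of at most $\frac12$ by (R4). If the number of remaining edges is $2$ modulo $4$, move a piece of type (d), which has ten edges. Such a piece exists because the remaining graph contains $K_6$. The number of remaining edges is now divisible by $4$.

Next we correct the parities of the degrees. Choose at most $|C|/4+2$ quadruples of vertices such that each vertex lies in at most three of them, and lies in an odd number of them exactly when its current degree is odd. Disjoint quadruples suffice when the number of odd vertices is divisible by $4$. Otherwise, two odd vertices $u,u'$ are first covered by $\{u,a_1,a_2,a_3\}$ and $\{u',a_1,a_2,a_3\}$, for any three other vertices $a_1,a_2,a_3$.

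For each quadruple in turn, select three common neighbors in the remaining graph that have not been selected before, and move the resulting $K_{3,4}$. Every vertex loses at most $6+9+4$ edges in all the stages so far. Hence the minimum degree stays at least $0.98|C|$, and each quadruple has at least $0.92|C|$ common neighbors. At most $3|C|/4+6$ vertices are ever selected, so the selection is always possible.

Each $K_{3,4}$ has twelve edges, and changes the parity of the degree exactly on its quadruple. By Lemma~\ref{C4}, the remaining edges can be partitioned into $4$-cycles, which we move last. An all-negative bipartite graph is balanced, and paths between vertices on the same side are positive. Therefore each $K_{3,4}$ and each $4$-cycle is a piece, of type (b) or (a), that uses only positive chords on $C$.
\end{proof}

\begin{lemma}\label{clique}
Let $\Gamma$ be a signed complete graph on a disjoint union $W=C_0\cup C_1\cup\cdots\cup C_p$, where
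\[
|C_0|\ge c,\qquad |C_1|=\cdots=|C_p|=c,\qquad p\ge|C_0|^2 .
\]
Let $L\subseteq C_0$ satisfy $|L|\le|C_0|/1000$, and suppose that all edges with an end outside $L$ have the same sign $\varepsilon$. Let $R$ be a set of positive edges with both ends in $L$. Let $Q$ consist of one chord of each sign on every $2$-subset of each $C_i$, except for the $2$-subsets joined by an edge of $R$. Then the following hold on the vertex set $W$.
\begin{enumerate}
\item If $\varepsilon=+1$, then $s(E(\Gamma),Q)\ge|W|$.
\item If $\varepsilon=-1$, then $s(E(\Gamma),Q)\ge(|R|-1)/2$.
\item If $|C_0|=c$ and $L=\varnothing$, then $s(E(\Gamma),Q)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\varepsilon=+1$, and put $k=|W|$. The orientable genus of $K_k$ is $\lceil(k-3)(k-4)/12\rceil$ by \cite{Ringel}, so the all-positive $K_k$ has $f\ge k(k-1)/3-2$. Changing the sign of an edge changes $f$ by at most $2$, and $|Q|\le k|C_0|$. By (R2),
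\[
s(E(\Gamma),Q)\ge\frac{k(k-1)}{12}-2-|L|^2-2k|C_0|\ge k,
\]
since $k\ge c|C_0|^2$. This proves the first assertion, and the third when $\varepsilon=+1$.

Now let $\varepsilon=-1$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting $R$ and making all other edges negative. We first build $\Gamma'$, using only positive chords.

Partition each $C_i$ into pairs, except that one class of $C_0$ is a triple $U=\{x,y,z\}$ when $|C_0|$ is odd. Start with a positive chord on each pair. If $U$ exists, choose the partition so that $U$ and one pair $\{a,b\}$ lie in $C_0\setminus L$. In that case we also start with the six edges between $U$ and $\{a,b\}$, and with the chords $xz$ and $yz$. The spherical embedding of this $K_{2,3}$ has three faces, which can receive the diagonals $xz$, $yz$ and $ab$. Thus the initial surplus is at least $0$ in both cases.

\medskip
\noindent\textbf{Claim.} The edges between different sets $C_i$ can be added as pieces, in such a way that a positive chord is created on every $2$-subset of each $C_i$ that lacks one.

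\smallskip
\noindent\emph{Proof of the claim.}
For each $i$, list the missing chords of $C_i$, putting $xy$ first if $i=0$ and $U$ exists. The list has at most $p/2$ entries. Assign its $j$th entry to the set $C_{i+j}$, with indices modulo $p+1$. Then each unordered pair of sets $C_i,C_{i'}$ is involved in at most one assignment.

Consider a missing chord $uv$ of $C_i$ that is assigned to $C_{i'}$. If $u$ and $v$ lie in pairs $\{u,u'\}$ and $\{v,v'\}$, use a piece (a) with $(v_1,v_2,v_3,v_4)=(u',u,v,v')$, where the part of size two is a pair of $C_{i'}$. If $uv=xy$, use a piece (b) on $U$ and two pairs of $C_{i'}$. After this step all three chords on $U$ are present, so its vertices play symmetric roles. If $u\in U$ and $v$ lies in a pair $\{v,v'\}$, we can therefore use a piece (c) on $U$, $\{v,v'\}$ and two pairs of $C_{i'}$.

The edges still missing between different sets $C_i$ are of two kinds. Those not incident with $U$ form complete $4$-cycles between pairs, and these are pieces (a). The others join $U$ to an even number of pairs in each $C_i$ with $i\ge1$, and they split into pieces (b). \qed

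\medskip
Now add the remaining edges of $\Gamma'$ inside each $C_i$ by Lemma~\ref{cell}. Its degree condition holds in $C_0$, because every vertex has at least $|C_0|-|L|-4$ remaining edges there. For $i\ge1$ we add $\binom c2$ edges, which is an even number. The surplus is therefore at least $-\frac12$, and it is at least $0$ if $|C_0|=c$ and $L=\varnothing$.

By (R3), we may add all the negative chords of $Q$, since each is parallel to a negative edge of $\Gamma'$. For each positive edge of $\Gamma$ outside $R$, delete its negative copy and add the positive one. By (R1) and (R4), this does not decrease the surplus. Finally add the edges of $R$, gaining at least $\frac12$ for each by (R4), and delete the chords that do not belong to $Q$.
\end{proof}

We call a vertex set \emph{monochromatic} if all edges inside it have the same sign. By Ramsey's theorem, any $4^k$ vertices of a signed complete graph include a monochromatic set of size $k$.

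\begin{lemma}\label{partition}
For every $t\ge0$ there is an integer $b$ with the following property. Let $\Sigma$ be a signed complete graph of order $n\ge b$, and put $\tau=\min\{\ell(\Sigma),t\}$. After switching, $V(\Sigma)$ can be partitioned into a set $W$ with $|W|\le b$ and monochromatic sets of size $h$, called \emph{groups}, so that the following hold.
\begin{enumerate}
\item The subgraph induced on $W$ satisfies the hypotheses of Lemma~\ref{clique} for some $C_0,\ldots,C_p,L,R,\varepsilon$, with $|C_0|\ge(2t+2)c$. Moreover, $|R|=\tau$ if $\varepsilon=-1$, and $R=\varnothing$ if $\varepsilon=+1$.
\item There is a set $T\subseteq L$ meeting no edge of $R$, with $|T|=3$ if $n$ is odd and $T=\varnothing$ if $n$ is even. All edges from any one vertex of $T$ to any one group have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=8\cdot4^h+2t+3$ and $g=1000c\lambda$. Let $k$ be sufficiently large in terms of $t$, and let $b=4^k$. Choose a monochromatic set $K$ of size $k$, and let $\varepsilon$ be its sign.

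We first choose $R$, its set of ends $L_0$, and a set $K_1\subseteq K\setminus L_0$. If $\varepsilon=+1$ or $\tau=0$, take $R=\varnothing$ and $K_1=K$. Otherwise, switch vertices outside $K$ so that each of them has at least $k/2$ negative edges to $K$. At least $\tau$ edges of $\Sigma$ are still positive.

If some vertex $v\notin K$ has at least $\tau$ positive edges to $K$, let $R$ consist of $\tau$ of them, and let $K_1$ be the set of negative neighbors of $v$ in $K$. If there is no such vertex, let $R$ be any set of $\tau$ positive edges, and obtain $K_1$ from $K$ by removing $L_0$ and all positive neighbors of vertices of $L_0$. In every case $|K_1|\ge k/2-2t-2t^2$, and all edges between $L_0$ and $K_1$ are negative.

Choose $T$ of the required size outside $K_1\cup L_0$. The \emph{type} of a vertex outside $T$ is the list of the signs of its edges to $T$. There are at most eight types. Choose $K_2\subseteq K_1$ of a single type, with $|K_2|\ge|K_1|/8$. From the vertices outside $K_2\cup L_0\cup T$, remove monochromatic $h$-sets of a single type for as long as possible, and declare them to be groups. Fewer than $8\cdot4^h$ vertices are left. Let $L$ consist of these vertices together with $L_0\cup T$. Then $|L|\le\lambda$.

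There is a set $K_3\subseteq K_2$ of size at least $2^{-\lambda}|K_2|-h$ such that each vertex of $L$ has edges of only one sign to $K_3$, and $h$ divides $|K_2\setminus K_3|$. Divide $K_2\setminus K_3$ into further groups. Switch vertices of $L\setminus L_0$ so that all edges between $L$ and $K_3$ have sign $\varepsilon$. This affects neither the signs on $R$ nor the required properties of the groups.

Put $W=L\cup K_3$. Choose $C_0$ with $L\subseteq C_0\subseteq W$ and $g\le|C_0|<g+c$, such that $c$ divides $|W\setminus C_0|$. Divide $W\setminus C_0$ into sets $C_1,\ldots,C_p$ of size $c$. For large $k$ these choices are possible and give $p\ge(g+c)^2$. Also $|W|\le k+\lambda\le b$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stable}]
Put $\tau=\min\{\ell,t\}$. By \eqref{euler} and the integrality of $f$, it suffices to prove
\begin{equation}\label{goal}
\frac12\binom n2+\frac{\tau-1}2\;\le\; f(\Sigma)\;\le\;\frac12\binom n2+\frac\ell2 .
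\end{equation}

For the right-hand inequality, switch so that exactly $\ell$ edges are positive. Every face has length at least three, and every triangular face contains a positive edge. There are thus at most $2\ell$ triangular faces. Counting the sides of edges gives $2\binom n2\ge4f(\Sigma)-2\ell$.

For the left-hand inequality, apply Lemma~\ref{partition}. We refer to $W$ and the groups as \emph{parts}. Divide every group into $c^2+1$ sets of size $c$, and apply Lemma~\ref{clique} to every part. This gives a set $Q$ of chords such that, for the set $H$ of all edges inside parts,
\[
s(H,Q)\ge(\tau-1)/2 .
\]
In view of \eqref{final}, it remains to add the edges between different parts without decreasing the surplus.

The set $C_0\setminus T$ in $W$ has even size, because $c$ and $h$ are even. Divide it into sets of even size at least $c$, each containing at most one end of an edge of $R$. This is possible since $|C_0|\ge(2t+2)c$. These sets, the sets $C_1,\ldots,C_p$ in $W$, and the sets of size $c$ in the groups will be called \emph{cells}. The cells partition $V(\Sigma)\setminus T$, and there are at most $n/c$ of them. Moreover, $Q$ contains chords of both signs on every $2$-subset of $T$ and on every $2$-subset of a cell.

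If $T\ne\varnothing$, divide each cell outside $W$ into quadruples. Each quadruple forms a balanced $K_{3,4}$ with $T$, and we add it as a piece (b). All edges incident with $T$ are now present.

\medskip
\noindent\textbf{Claim 1.} The cells can be partitioned into pairs so that, for every set $S$ of four vertices, at least $n/20$ pairs $Z$ have the following properties: the part containing $Z$ is disjoint from $S$, and the $K_{2,4}$ between $Z$ and $S$ is balanced.

\smallskip
\noindent\emph{Proof of the claim.}
Choose a uniformly random partition of each cell into pairs, independently for different cells. Fix $S$. Classify the vertices outside $S$ by the signs of their four edges to $S$, up to a common change of sign. There are eight classes, and two vertices of the same class form a balanced $K_{2,4}$ with $S$. By convexity, in a cell of size $c$ disjoint from $S$, the expected number of pairs that lie within a class is at least
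\[
\frac1{c-1}\cdot8\cdot\frac{(c/8)(c/8-1)}2=\frac{c(c-8)}{16(c-1)}\ge\frac c{17}.
\]
The groups disjoint from $S$ cover at least $n-b-4h$ vertices. By Hoeffding's inequality, the probability that they contain fewer than $n/20$ such pairs is exponentially small in $n$. There are fewer than $n^4$ choices of $S$, so a suitable partition exists for large $n$. \qed

\medskip
Fix such a partition, and call the pairs $Z$ in Claim 1 the \emph{hosts} of $S$. For pairs $X,Y$ in different parts, the \emph{block} $XY$ is the $4$-cycle formed by the edges between them. The missing edges are partitioned into blocks, and every positive block is a piece (a) that uses available chords.

Suppose that $XY$ and $XY'$ are negative blocks, where $X=\{x,x'\}$ and the pairs $Y,Y'$ lie in the same cell. The function $v\mapsto\sigma(xv)\sigma(x'v)$ takes each of its two values once on $Y$ and once on $Y'$. Regrouping $Y\cup Y'$ according to this value divides the eight edges into two positive $4$-cycles. Both use chords inside cells, so we can add them as pieces (a).

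Repeat this operation on the missing negative blocks for as long as possible, and call those that remain \emph{bad}. A pair lies in at most one bad block with the pairs of any given cell. Hence each pair lies in at most $n/c$ bad blocks, and there are at most $n^2/(4c)$ bad blocks in all.

\medskip
\noindent\textbf{Claim 2.} To each bad block $XY$ one can assign a host $Z$ of $X\cup Y$ so that all the resulting blocks $XZ$ and $YZ$ are distinct.

\smallskip
\noindent\emph{Proof of the claim.}
We choose the hosts one at a time, and never choose a pair that has already been a host at least $n/200$ times. This restriction excludes at most $50n/c$ pairs.

Consider a bad block $XY$. The block $XZ$ can have been taken in two ways. Either $Z$ was the host of a bad block containing $X$, or $X$ was the host of a bad block containing $Z$. These exclude at most $n/c$ and $2\lceil n/200\rceil$ pairs $Z$, respectively. The same bounds hold for $Y$. In total we exclude at most
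\[
\frac{52n}c+\frac n{50}+4<\frac n{20}
\]
pairs, so Claim 1 leaves a host available. \qed

\medskip
Let $XY$ be a bad block with assigned host $Z=\{z,z'\}$. The blocks $XZ$ and $YZ$ are positive, so they have not been added yet. The product of the signs of the four triangles $xyz$, with $x\in X$ and $y\in Y$, equals the sign of $XY$, which is $-1$. These four triangles therefore cannot all be negative. Write $X=\{x,x'\}$ and $Y=\{y,y'\}$ so that $xyz$ is positive.

Add $XZ\cup YZ$ as a piece (a) with $(v_1,v_2,v_3,v_4)=(x',x,y,y')$. It creates a chord $xy$ of sign $\sigma(xz)\sigma(zy)=\sigma(xy)$. By (R4), adding the edge $xy$ now increases the surplus by at least $\frac12$.

The other three edges of $XY$, together with an extra edge $xy$ of sign $-\sigma(xy)$, form a positive $4$-cycle. Add this cycle as a piece (a), and then delete the extra edge. By (R1), the surplus decreases by at most $\frac12$. Thus the three blocks $XY$, $XZ$ and $YZ$ have been added with no net loss.

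We do this for every bad block. All blocks still missing are positive, and we add them as pieces (a). This proves \eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{euler} and Lemma~\ref{insert}, adding an edge to a connected signed graph does not decrease its demigenus. So we may assume that $\Sigma$ is complete, and apply Theorem~\ref{stable} with $t=2$. If $\ell(\Sigma)\ge2$, then $d(\Sigma)\le D_n-1$. If $\ell(\Sigma)=0$, then $d(\Sigma)=D_n$. If $\ell(\Sigma)=1$, then $d(\Sigma)=\lceil(n(n-5)-2)/4\rceil+2$. This equals $D_n$ when $n\equiv0,1\pmod4$, and $D_n-1$ otherwise.
\end{proof}

\section{The proof of Theorem \ref{spectrum}}\label{sec4}

We use the following result of Chen and Yang, which answers a question of \v{S}ir\'a\v{n}. It is needed only in this section.

\begin{lemma}[\cite{CY}]\label{interp}
Let $\Sigma$ be a connected signed graph. If $\mathcal S(\Sigma)$ contains $k$ and $k+1$, then it contains all integers from $k$ to $\max\mathcal S(\Sigma)$.
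\end{lemma}

\begin{lemma}\label{twovalues}
Let $xuw$ be a negative triangle of $\Sigma$. Suppose that $\Sigma-xw$ has an embedding with $q$ faces in which $x,u,w$ are consecutive on a facial walk and $x$ lies on at least two faces. Then $\Sigma$ has embeddings with $q$ and with $q-1$ faces.
\end{lemma}

\begin{proof}
Insert $xw$ between the corners at the two ends of the walk $x,u,w$. Its sign differs from the sign of this walk, so Lemma~\ref{insert} gives $q$ faces. Using instead a corner at $x$ in another face gives $q-1$ faces.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{spectrum}]
Put $F=\lfloor\binom n2/2\rfloor$, so that an embedding with $F$ faces has Euler genus $D_n$. Take an embedding of $\Sigma$ with $f=f(\Sigma)$ faces. We show that there are embeddings with $q$ and $q-1$ faces for some $q\ge F$.

\medskip
\noindent\textbf{Case 1. $\ell(\Sigma)\ge6$.}

Theorem~\ref{stable} with $t=6$ gives $f\ge F+3$. Some vertex $x$ lies on at least $f/n\ge5$ faces. Since $\Sigma$ is unbalanced and complete, $x$ lies in a negative triangle $xuw$. Delete $xw$ and $uw$, and reinsert $uw$ next to $ux$ in the rotation at $u$. Each of these three operations reduces the total number of faces, and the number of faces at $x$, by at most one. Hence Lemma~\ref{twovalues} applies with some $q\ge F$.

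\medskip
\noindent\textbf{Case 2. $\ell(\Sigma)\le5$.}

Switch so that at most five edges are positive. At most $10n$ faces contain an end of a positive edge. Since $f\ge F$ and $n$ is large, some vertex $x$ lies on three of the other faces. Let $x,u,w$ be consecutive on one of them. The triangle $xuw$ is negative.

After deleting $xw$, Lemma~\ref{twovalues} applies with at least $f-1$ faces. By the maximality of $f$, this number is $f$ or $f-1$. In either case, $\Sigma$ has embeddings with $f$ and $f-1$ faces.

\medskip
By Lemma~\ref{interp}, $\mathcal S(\Sigma)$ contains every integer from $D_n$ to its maximum. It remains to check that this maximum is at least $D_n$.

Take an embedding with the fewest faces, and suppose that a vertex $v$ lies on three faces. Some edge at $v$ separates two of the faces at $v$. Moving its end at $v$ into a corner of a third face merges all three, a contradiction. So every vertex lies on at most two faces, and there are at most $2n\le F$ faces. Hence $D_n\in\mathcal S(\Sigma)$, and the surface is nonorientable because $\Sigma$ is unbalanced.
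\end{proof}

\section{The proof of Theorem \ref{bip}}\label{sec5}

Let $A$ and $B$ be the two sides of a signed $K_{m,n}$, with $|A|=m$. For $S\subseteq A$, a chord $bb'$ on $B$ \emph{fits} $S$ if its sign is $\sigma(ab)\sigma(ab')$ for every $a\in S$. The set $B$ splits into at most $2^{|S|-1}$ \emph{$S$-classes}, such that two vertices can be joined by a chord fitting $S$ exactly when they are in the same class. The complete bipartite graph between $S$ and any subset of an $S$-class is balanced. All implicit constants below are absolute.

\begin{proof}[\bf Proof of Theorem \ref{bip}]
The lower bound follows from Euler's formula, since all faces have length at least four. By \eqref{euler} and \eqref{final}, for the upper bound it suffices to add all the edges and finish with surplus at least $-O(m)$.

Partition $A$ into pairs $X_1,\ldots,X_p$ and a set $T$ of size $0$ or $3$. If $p=0$, put $X_1=\varnothing$ and stop once the edges at $T$ have been added. With no edges and no chords, the surplus is $m+n$. Add chords of both signs on all $2$-subsets of $T$ and of each $X_i$. Add also a maximal matching $M$ of chords on $B$ that fit $T\cup X_1$. By (R2), the surplus is at least $-O(m)$.

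There are at most sixteen $(T\cup X_1)$-classes. If $T\ne\varnothing$, group the chords of $M$ two at a time within each class. The resulting quadruples cover all but $O(1)$ vertices of $B$. Join them to $T$ by pieces (b), and add the other $O(1)$ edges at $T$ by (R2). Whether or not $T$ is empty, $M$ can be extended, at a cost $O(1)$, to a maximal matching $M_1$ of chords that fit $X_1$.

Suppose that a maximal matching $M_i$ of chords fitting $X_i$ is present. It misses at most two vertices of $B$. If $i=p$, put $N_i=\varnothing$. Otherwise, let $N_i$ be a matching of new chords on the vertices covered by $M_i$, each fitting $X_i\cup X_{i+1}$. Choose $N_i$ maximal subject to $M_i\cup N_i$ containing no cycle, including cycles of length two.

Each component of $M_i\cup N_i$ is an alternating path that begins and ends with a chord of $M_i$, and it lies in one $X_i$-class. We join it to $X_i$ by a piece (a), which creates its chords in $N_i$. At most four edges at $X_i$ remain, and we add them by (R2).

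Let $i<p$. The vertices covered by $M_i$ but not by $N_i$ are the ends of these paths. If three of them were in one $(X_i\cup X_{i+1})$-class, two would lie on different paths, and $N_i$ could be enlarged. Hence $N_i$ misses at most $2\cdot8+2$ vertices of $B$. Adding at most nine chords extends it to a maximal matching $M_{i+1}$ of chords that fit $X_{i+1}$.

Each of the $p\le m/2$ steps costs $O(1)$, and the theorem follows.
\end{proof}

\section{Conclusions}\label{sec6}

Theorem~\ref{main} reduces Conjecture~\ref{conj} to finitely many signed graphs. Our use of Ramsey's theorem puts these far beyond the reach of computation, so a proof for all $n$ will need a more economical source of chords.

Theorem~\ref{stable} shows that a simple count of triangular faces gives the demigenus when $\ell(\Sigma)$ is bounded. This cannot hold for all signatures, since every embedding has at most $n(n-1)/3$ faces. We expect it to hold in a range of quadratic size.

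\begin{conjecture}
There is a constant $\eta>0$ such that, for all large $n$, every signed complete graph $\Sigma$ of order $n$ with $\ell(\Sigma)\le\eta n^2$ satisfies
\[
d(\Sigma)=\left\lceil\frac{n(n-5)-2\ell(\Sigma)}4\right\rceil+2 .
\]
\end{conjecture}

In a bipartite graph there are no triangles with which to treat a negative block, and our construction loses a bounded number of faces for each pair of vertices on the smaller side. Some loss is unavoidable: if exactly one edge is negative, then it lies in no positive $4$-cycle. We believe that the losses need not accumulate.

\begin{conjecture}
There is an absolute constant $C$ such that, for all $m,n\ge2$, every signed $K_{m,n}$ has demigenus at most $\frac12(m-2)(n-2)+C$.
\end{conjecture}

\end{document}
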